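\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Wg}{\mathrm{Wg}}
\newcommand{\Moeb}{\mathrm{Moeb}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Rel}{\mathrm{R}}

\title{Large $N$ Weingarten Functions in Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weingarten functions evaluate Haar integrals of polynomials of degree $2n$ in the entries of an $N\times N$ matrix. They are usually estimated through their $1/N$ expansion, which diverges in the unstable range $n>N$. We prove that $|\Wg_N(\sigma)|\le (C/N)^{|\sigma|}\Wg_N(\id)$ for the unitary group, for all $n$, all $N$ and all $\sigma\in S_n$. We also find the large $N$ limit at every scale of $n$. For a fixed permutation, $N^{|\sigma|}\Wg_N(\sigma)/\Wg_N(\id)$ tends to the Moebius function whenever $n=o(N^2)$, and to $1$ whenever $n/N^2\to\infty$. If $n/N^2\to t$, the limit is an explicit algebraic deformation of the Moebius function up to a phase transition at $t_c=0.0677\ldots$, which we locate exactly. For the orthogonal and symplectic groups we prove the bound $C^nN^{-n-|\pi|}$ in every degree. The main step is to show that up to degree $cN^2$ the unitary Weingarten function is exponentially close to the moment sequence of one compactly supported probability measure.
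\end{abstract}
\maketitle

\section{Introduction and Main Results}

\subsection{Introduction}

The Haar integral over $\mathrm U(N)$ of a product of $n$ matrix entries and $n$ conjugate entries is a sum of values of a class function on $S_n$, the Weingarten function. By the work of Collins and \'Sniady \cite{CS}, for all $n$ and $N$ one can take
\begin{equation}\label{eq:def}
\Wg_N(\sigma)=\frac1{n!}\sum_{\substack{\lambda\vdash n\\ \ell(\lambda)\le N}}
\frac{\chi^\lambda(\id)\chi^\lambda(\sigma)}{\prod_{(i,j)\in\lambda}(N+j-i)}.
\end{equation}
This is the Moore--Penrose inverse of $\sigma\mapsto N^{\#\mathrm{cycles}(\sigma)}$ under convolution; see \cite{CMN} for a survey. Write $|\sigma|=n-\#\mathrm{cycles}(\sigma)$, and let $\Moeb(\sigma)$ be the product of the signed Catalan numbers $(-1)^{j-1}\Cat(j-1)$ over the cycle lengths $j$ of $\sigma$. Most applications rest on the fact that $N^{n+|\sigma|}\Wg_N(\sigma)\to\Moeb(\sigma)$ when $n$ is fixed and $N\to\infty$.

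It is often necessary to let the degree grow with the dimension. Montanaro \cite{Mon} proved a bound of the form $C^nN^{-n-|\sigma|}$ for $n\le N^{2/3}$. Collins and Matsumoto \cite{CM17} showed that the Moebius limit is uniform over $S_n$ for $n=o(N^{4/7})$, and Nissim \cite{Nis} reached the optimal range $n=o(N^{2/3})$. Nissim's upper bound and the lower bound of \cite{CM17} give, for an absolute constant $c>0$,
\begin{equation}\label{eq:nissim}
N^{n+|\sigma|}\Wg_N(\sigma)=\Moeb(\sigma)\,e^{O(n^3/N^2)},\qquad \sigma\in S_n,\quad n\le cN^{2/3}.
\end{equation}
Nissim also proved the Moebius limit for bounded $|\sigma|$ and $n=o(N)$.

These results lie in the \emph{stable range} $n\le N$. For $n>N$ the $1/N$ expansion behind them diverges, the orthogonality recursion fails, and the sign of $\Wg_N(\sigma)$ need not be $(-1)^{|\sigma|}$. This \emph{unstable range} arises as soon as the exponential of a matrix action is expanded. The surface sums of lattice Yang--Mills theory \cite{CPS} involve \eqref{eq:def} in all degrees, and an action of size $N^2$ puts its weight on degrees of order $N^2$. The same is true of the Brezin--Gross--Witten and Harish-Chandra--Itzykson--Zuber integrals \cite{GGN,Nov}. We know of no earlier uniform estimate for $\Wg_N(\sigma)$ with the correct power of $N$ at such degrees.

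In this paper we remove the restriction on the degree. The quantity that remains under control is the \emph{relative Weingarten function}
\[
\Rel_{n,N}(\sigma):=N^{|\sigma|}\,\frac{\Wg_N(\sigma)}{\Wg_N(\id_n)},\qquad \sigma\in S_n .
\]
We bound it for all $n$, $N$ and $\sigma$, and we find its limit whenever $n/N^2$ converges in $[0,\infty]$.

Our starting point is the known fact that stable Weingarten functions are moments of inverse Wishart matrices \cite{GLM,CMS,CDO}. Those moments are infinite for $n>N$. We replace the Wishart eigenvalue law by its Gaussian quadrature. This gives a compactly supported measure with the same moments up to degree $N/100$. Both its moments and \eqref{eq:def} satisfy the Giambelli identities, in the sense of Borodin, Olshanski and Strahov \cite{BOS}. We show that these identities turn exact agreement up to degree $N/100$ into agreement with an exponentially small error up to degree $cN^2$. Above degree $cN^2$ we use a character estimate instead. It belongs to the line of work \cite{Bia,RS,FS,Tey}, and we compare it with those papers in Remark \ref{rem:char}.

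\subsection{Main Results and Discussion}

The letters $c$ and $C$ denote positive absolute constants, which we have not tried to optimize. Our first result has no hypothesis on $n$ or $N$.

\begin{theorem}\label{thm:main}
There is a constant $C\ge1$ such that for all $n,N\ge1$ and all $\sigma\in S_n$,
\[
|\Wg_N(\sigma)|\le\Big(\frac CN\Big)^{|\sigma|}\Wg_N(\id_n).
\]
In particular $|\Wg_N(\sigma)|\le (eC)^nN^{-n-|\sigma|}$.
\end{theorem}

The next theorem carries the Moebius limit into the unstable range. It also shows that the power $N^{-|\sigma|}$ above is optimal.

\begin{theorem}\label{thm:moeb}
There is a constant $c>0$ such that for $2\le n\le cN^2$ and $\sigma\in S_n$ with $|\sigma|\le cN^{2/3}$,
\begin{align}
\Rel_{n,N}(\sigma)&=\Moeb(\sigma)\exp\Big\{O\Big(\frac{|\sigma|(n+N+|\sigma|^2)}{N^2}\Big)\Big\},\label{eq:moeb}\\
N^n\Wg_N(\id_n)&=\exp\Big\{\frac{n(n-1)}{2N^2}\Big(1+O\Big(\frac{n+N}{N^2}\Big)\Big)\Big\},\label{eq:id}
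\end{align}
with absolute implied constants.
\end{theorem}

\begin{remark}
Thus $\Rel_{n,N}(\sigma)\sim\Moeb(\sigma)$ uniformly when $|\sigma|=o(N^{2/3})$ and $n|\sigma|=o(N^2)$. The threshold $N^{2/3}$ of \cite{Nis}, which is sharp for the full cycle, is therefore a restriction on $|\sigma|$ and not on the degree. For bounded $|\sigma|$, the only effect of crossing $n\approx N$ is the common factor \eqref{eq:id}.
\end{remark}

We now turn to degrees of order $N^2$ and beyond. For $0\le t\le 1/12$ define $\eta\in[0,1/6]$ by $t=\eta-3\eta^2$. Let $\eta_c$ be the unique root in $(0,1/6)$ of
\begin{equation}\label{eq:tc}
3-9\eta+\log\frac{\eta}{1-2\eta}=0,
\end{equation}
and put $t_c=\eta_c-3\eta_c^2=0.0677\ldots$. A fixed permutation is viewed in $S_n$ by adding fixed points.

\begin{theorem}\label{thm:limit}
For every $t\in[0,\infty]$ there are real numbers $m_2(t),m_3(t),\dots$ with the following property. If $N\to\infty$ and $n/N^2\to t$, then for every fixed permutation $\sigma$ with nontrivial cycles of lengths $j_1,\dots,j_l$,
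\[
\Rel_{n,N}(\sigma)\longrightarrow m_{j_1}(t)\cdots m_{j_l}(t).
\]
For $0\le t\le t_c$ we have
\begin{equation}\label{eq:mj}
m_j(t)=(-1)^{j-1}\,\frac{(1-2\eta)\Cat(j-1)-\eta\,\Cat(j)}{(1-3\eta)^j}.
\end{equation}
For each $t\in(t_c,1/12]$ this formula fails for some $j$. Finally, $m_j(\infty)=1$ for all $j$.
\end{theorem}

\begin{remark}
For $t\le t_c$,
\[
-m_2(t)=\frac{1-4\eta}{(1-3\eta)^2}=1+2t+9t^2+54t^3+\cdots
\]
is Tutte's generating function of rooted planar maps \cite{Tut}. So the condition $n=o(N^2)$ is necessary for the Moebius limit, even for a transposition. The parameter $\eta(1-2\eta)^2$ in our proof equals $2/27$ at $t=1/12$, which is the radius of convergence of the generating function of monotone simple Hurwitz numbers \cite{GGN}. The Weingarten function changes phase strictly before that point. For $t_c<t<\infty$ we describe $m_j(t)$ through a convex variational problem, but we do not give a closed formula.
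\end{remark}

For the other classical groups we obtain the second bound of Theorem \ref{thm:main}. The definitions are recalled in Section \ref{sec:orth}.

\begin{theorem}\label{thm:orth}
There is a constant $C$ such that for all $n,N\ge1$, for $G\in\{\mathrm O(N),\mathrm{Sp}(N)\}$ and for every pairing $\pi$ of $2n$ points,
\[
|\Wg_N^G(\pi)|\le C^nN^{-n-|\pi|}.
\]
\end{theorem}

We leave open whether the relative bound of Theorem \ref{thm:main} holds for these two groups.

\section{Notation and Background}

\subsection{Partitions and Symmetric Functions}

We follow \cite{Mac}. For $\lambda\vdash n$ we write $\lambda'$ for the conjugate partition, $(a_1,\dots,a_r\,|\,b_1,\dots,b_r)$ for the Frobenius coordinates, and
\[
H_\lambda=\frac{n!}{\chi^\lambda(\id)},\qquad
\hat\chi^\lambda=\frac{\chi^\lambda}{\chi^\lambda(\id)},\qquad
(z)_\lambda=\prod_{(i,j)\in\lambda}(z+j-i).
\]
Thus $H_\lambda$ is the product of the hook lengths, and $s_\lambda(1^M)=(M)_\lambda/H_\lambda$. Let $\Delta(x)=\prod_{i<j}(x_i-x_j)$. If $\ell(\lambda)\le N$ and $h_i=\lambda_i+N-i$ for $1\le i\le N$, then
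\begin{equation}\label{eq:h}
\frac1{H_\lambda}=\frac{\Delta(h)}{\prod_i h_i!},\qquad (N)_\lambda=\prod_i\frac{h_i!}{(N-i)!}.
\end{equation}
Rising and falling factorials are denoted by $z^{\uparrow k}$ and $z^{\downarrow k}$. We often use that $M^{\downarrow k}\ge(M/e)^k$ for integers $0\le k\le M$.

We regard an element of $\Lambda=\mathbb C[p_1,p_2,\dots]$ as a function of the sequence $p=(p_1,p_2,\dots)$, with $\deg p_j=j$. For $\sigma\in S_n$ let $p_\sigma$ be the product of $p_j$ over the cycle lengths $j$ of $\sigma$. Then $p_\sigma=\sum_{\lambda\vdash n}\chi^\lambda(\sigma)s_\lambda$.

\subsection{Fermions and Giambelli Functionals}

We recall the boson--fermion correspondence \cite[Lecture 5]{KR}. Identify $s_\lambda$ with the semi-infinite wedge $v_{\lambda_1-1}\wedge v_{\lambda_2-2}\wedge\cdots$. For $i\in\mathbb Z$ let $\psi_i$ be exterior multiplication by $v_i$, and let $\psi_i^*$ be its adjoint. These operators anticommute, except that $\psi_i\psi_i^*+\psi_i^*\psi_i=1$. Put $\psi(z)=\sum_i\psi_iz^i$ and $\psi^*(w)=\sum_i\psi_i^*w^{-i-1}$. Then for $f\in\Lambda$,
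\begin{multline}\label{eq:vertex}
\big(\psi(z_1)\cdots\psi(z_m)\psi^*(w_m)\cdots\psi^*(w_1)f\big)(p)\\
=\det\Big[\frac1{z_r-w_s}\Big]\exp\Big(\sum_{j\ge1}\frac{p_j}j\sum_{s=1}^m(z_s^j-w_s^j)\Big)f(p+\xi),
\end{multline}
where $\xi_j=\sum_s(w_s^{-j}-z_s^{-j})$ and the determinant is expanded in the region $|w_s|<|z_r|$.

\begin{lemma}\label{lem:fermion}
Suppose that $|p_j|\le PR^{j-1}$ for all $j$, and let $0<\delta\le1/(4R)$. Then for $f\in\Lambda$,
\[
\big|(\psi_{i_1}\cdots\psi_{i_m}\psi^*_{l_m}\cdots\psi^*_{l_1}f)(p)\big|
\le m!\,e^{6P\delta m}\prod_{s=1}^m2^{-i_s}\delta^{\,l_s-i_s}\sup_{|\xi_j|\le2m\delta^{-j}}|f(p+\xi)|.
\]
\end{lemma}

\begin{proof}
Apply Cauchy's estimate to \eqref{eq:vertex} on the torus $|z_s|=2\delta$, $|w_s|=\delta$, where all the series converge absolutely. The determinant is at most $m!\,\delta^{-m}$ in modulus, and $\sum_j|p_jz^j|\le2P|z|$ for $|z|\le2\delta$.
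\end{proof}

Following \cite{BOS}, we call a linear functional $L$ on $\Lambda$ \emph{Giambelli} if $L(1)=1$ and $L(s_\lambda)=\det[L(s_{(a_i|b_j)})]$ for every $\lambda$. We need one result of that paper. If $y_1,\dots,y_M$ have joint law proportional to $\Delta(y)^2\prod_i\nu(dy_i)$, where $\nu$ has finite moments, then $f\mapsto\E f(y_1,\dots,y_M)$ is Giambelli.

For $a,b\ge0$ put $B_{ab}=(-1)^b\psi_{-b-1}\psi_a^*$. The next lemma restates the standard fermionic form of the Giambelli identities.

\begin{lemma}\label{lem:giambelli}
Let $L$ and $L'$ be Giambelli, and put $\varepsilon_{ab}=L(s_{(a|b)})-L'(s_{(a|b)})$. Then $L=L'\circ\exp\big(\sum_{a,b}\varepsilon_{ab}B_{ab}\big)$.
\end{lemma}

\begin{proof}
The operators $B_{ab}$ commute, and $B_{ab}$ lowers the degree by $a+b+1$, so all sums are finite on a given $f$. A product of these operators takes $s_\lambda$ to a nonzero constant only if it has the form $\prod_iB_{a_ib_{\tau(i)}}$, where $(a|b)$ are the Frobenius coordinates of $\lambda$ and $\tau$ is a permutation. The constant is then $\operatorname{sgn}\tau$. Hence $\exp(\sum K_{ab}B_{ab})s_\lambda$ has constant term $\det[K_{a_ib_j}]$. It follows that $L(f)$ is the constant term of $\exp(\sum L(s_{(a|b)})B_{ab})f$. The same holds for $L'$, and the lemma follows by commutativity.
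\end{proof}

\subsection{The Laguerre Ensemble and Gaussian Quadrature}

Let $\alpha\ge0$ be an integer, and let $x\in(0,\infty)^M$ have density proportional to $\Delta(x)^2\prod_ix_i^\alpha e^{-x_i}$. Andr\'eief's identity and the evaluation $\det[\Gamma(z_i+j-1)]=\prod_i\Gamma(z_i)\prod_{i<j}(z_j-z_i)$ give the classical formulas
\begin{equation}\label{eq:laguerre}
\E s_\lambda(x)=s_\lambda(1^M)(\alpha+M)_\lambda,\qquad
\E s_\lambda(1/x)=\frac{s_\lambda(1^M)}{(\alpha)_{\lambda'}},
\end{equation}
the second one for $\lambda_1\le\alpha$.

The Gaussian quadrature with $K$ nodes for the weight $x^\alpha e^{-x}$ has positive weights $\gamma_i$ and is exact for polynomials of degree at most $2K-1$. Its nodes $\zeta_1<\dots<\zeta_K$ are the zeros of the Laguerre polynomial $L_K^{(\alpha)}$, and
\begin{equation}\label{eq:nodes}
\frac{\alpha^2}{4K+2\alpha+2}\le\zeta_i\le4K+2\alpha+2,\qquad \sum_i\frac1{\zeta_i}=\frac K{\alpha+1}.
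\end{equation}
The inequalities follow from \cite[\S6.31]{Sze} and the fact that the first positive zero of the Bessel function $J_\alpha$ exceeds $\alpha$. The sum is read off from the two lowest coefficients of $L_K^{(\alpha)}$.

\subsection{A Random Young Diagram}

For $\ell(\lambda)\le N$ put $w(\lambda)=1/(H_\lambda^2(N)_\lambda)$. Let $Z_n$ be the sum of these weights over $\lambda\vdash n$, and let $\Q_n(\lambda)=w(\lambda)/Z_n$. By \eqref{eq:def},
\begin{equation}\label{eq:average}
\Wg_N(\id_n)=n!\,Z_n,\qquad \frac{\Wg_N(\sigma)}{\Wg_N(\id_n)}=\E_{\Q_n}\hat\chi^\lambda(\sigma).
\end{equation}

\begin{lemma}\label{lem:Q}
Put $A=N+n/N$.
\begin{enumerate}
\item[(a)] $\Wg_N(\id_n)\le(e/N)^n$.
\item[(b)] $\Q_n(\lambda_1=L_1,\dots,\lambda_j=L_j)\le\prod_{i\le j}(eA/L_i)^{3L_i}$ for all $L_1,\dots,L_j\ge1$.
\item[(c)] If $n\le N^2$, then $\Q_n(\ell(\lambda)=N)\le(4e^3n/N^2)^N$.
\end{enumerate}
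\end{lemma}

\begin{proof}
The number $\Wg_N(\id_n)$ is the Plancherel average of $\mathbf 1_{\ell(\lambda)\le N}/(N)_\lambda$. A column of length $L\le N$ contributes at least $N^{\downarrow L}\ge(N/e)^L$ to $(N)_\lambda$. This proves (a).

Given $\lambda\vdash k$ with $\ell(\lambda)\le N$, add a box by one step of the Plancherel growth process, and let $X$ be $N$ plus its content. Then $X\ge0$, with equality exactly when row $N+1$ is created. The law of the content is Kerov's transition measure, which has mean $0$ and variance $k$ \cite{Ker}. H\"older's inequality gives
\[
N=\E X\le\E[X^{-1};X>0]^{1/3}(N^2+k)^{2/3}.
\]
The $\Q_k$-average of $\E[X^{-1};X>0]$ is $\Wg_N(\id_{k+1})/\Wg_N(\id_k)$. Therefore
\begin{equation}\label{eq:Z}
Z_k/Z_{k+1}\le(k+1)(N^2+k)^2/N^3.
\end{equation}
For $k<n$ this is at most $A^3$, and it is at most $4nN$ if also $n\le N^2$.

Let $\lambda^-$ be $\lambda$ with its first row deleted. Then $H_\lambda\ge\lambda_1!\,H_{\lambda^-}$. By \eqref{eq:h},
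\[
\frac{(N)_\lambda}{(N)_{\lambda^-}}=\frac{h_1!}{\prod_{i=2}^N(h_i+1)}\ge(h_1-N+1)!=\lambda_1!.
\]
So $w(\lambda)\le w(\lambda^-)/\lambda_1!^3$. Deleting $j$ rows, we bound the probability in (b) by $(Z_{n-\sum L_i}/Z_n)\prod_iL_i!^{-3}$, and \eqref{eq:Z} proves (b).

If $\ell(\lambda)=N$, deleting the first column lowers each $h_i$ by one. This multiplies $w$ by $\prod_ih_i^3\ge N!^3$. So the probability in (c) is at most $(4nN)^N/N!^3$.
\end{proof}

\section{Unitary Group: Proof of Theorem \ref{thm:main}}

\subsection{Outline of the Proof}

When $n$ is much smaller than $N^2$, the average \eqref{eq:average} involves a great deal of cancellation between diagrams. We therefore look for a positive representation. Define a linear functional $\mathcal W$ on $\Lambda$ by
\[
\mathcal W(s_\lambda)=\frac{N^{2|\lambda|}}{H_\lambda\,(N)_{\lambda'}}\quad\text{if }\lambda_1\le N,\qquad
\mathcal W(s_\lambda)=0\quad\text{otherwise}.
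\]
Since $\chi^{\lambda'}(\sigma)=(-1)^{|\sigma|}\chi^\lambda(\sigma)$, we have in every degree
\begin{equation}\label{eq:W}
\mathcal W(p_\sigma)=(-1)^{|\sigma|}N^{2n}\Wg_N(\sigma),\qquad\sigma\in S_n.
\end{equation}
The functional $\mathcal W$ is Giambelli. Indeed,
\[
\frac1{H_\lambda}=\det\Big[\frac1{a_i!\,b_j!\,(a_i+b_j+1)}\Big],\qquad
(N)_{\lambda'}=\prod_iN^{\downarrow(a_i+1)}(N+1)^{\uparrow b_i},
\]
and the condition $\lambda_1\le N$ says that $a_i<N$ for each $i$.

In Subsection \ref{sec:model} we build a probability measure that agrees with $\mathcal W$ in low degree. In Subsection \ref{sec:low} we compare the two up to degree $c_0N^2$. Subsection \ref{sec:high} treats $n>c_0N^2$, where no cancellation between diagrams is needed.

\subsection{A Positive Model}\label{sec:model}

Only $\pr_0$ below is needed for Theorem \ref{thm:main}. The other measures and part (d) will be used for Theorem \ref{thm:moeb}.

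\begin{prop}\label{prop:model}
Let $N\ge100$ and $q=\lfloor N/100\rfloor$. There are probability measures $\pr_0,\dots,\pr_q$ on real sequences $p$, with expectations $\E_0,\dots,\E_q$, such that:
\begin{enumerate}
\item[(a)] Almost surely $N/2\le p_1\le2N$ and $0\le p_j\le5^{j-1}p_1$ for all $j$.
\item[(b)] $\E_0$ is Giambelli.
\item[(c)] $\E_rp_\tau=(-1)^{|\tau|}N^{2k}\Wg_{N-r}(\tau)$ for $\tau\in S_k$ and $k\le q$.
\item[(d)] For every permutation $\tau$ and every integer $m\ge0$ with $10m/N\le r\le q$,
\[
\E_0p_\tau\le\frac{\E_0[p_\tau p_1^m]}{\E_0[p_1^m]}\le\E_rp_\tau.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $M$ be large. Take the Gaussian quadrature with $\alpha=N-2q$ and $K=M+q$ nodes. Let $\pr_r^M$ give an $M$-element set $I\subset\{1,\dots,K\}$ probability proportional to
\[
\Delta\big((\zeta_i)_{i\in I}\big)^2\prod_{i\in I}\gamma_i\zeta_i^{2q-r}.
\]
Put $y_i=N^2/(M\zeta_i)$ and $p_j=\sum_{i\in I}y_i^j$.

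Since $0.98N\le\alpha\le N-2$, \eqref{eq:nodes} shows that for large $M$ we have $y_i\le5$ and $N\le\sum_{i=1}^Ky_i\le2N$. Only $q$ nodes are missing from $I$, so $p_1\ge N-5q\ge N/2$. This gives (a). Next, $\Delta(\zeta)^2$ is proportional to $\Delta(y)^2\prod_iy_i^{2-2M}$, so (b) follows from the result of \cite{BOS} quoted above.

Let $\lambda\vdash k\le q$. Then $s_\lambda(1/x)\Delta(x)^2\prod_ix_i^{2q-r}$ is a polynomial of degree at most $2K-2$ in each of $x_1,\dots,x_M$. The quadrature integrates it exactly, and the same holds for the normalizing constant. By \eqref{eq:laguerre} with parameter $N-r$,
\[
\E_r^Ms_\lambda=\frac{N^{2k}}{H_\lambda\,(N-r)_{\lambda'}}\cdot\frac{(M)_\lambda}{M^k}.
\]
The last factor tends to $1$, so (c) holds in the limit $M\to\infty$.

For (d), list each $I$ in increasing order and compare lists coordinatewise. This gives a finite distributive lattice. Each $\pr_r^M$ satisfies the FKG lattice condition, because $\partial_x\partial_{x'}\log(x'-x)>0$ for $x<x'$. By \cite{FKG}, two increasing functions of $(y_i)_{i\in I}$ are then positively correlated. Applied to $p_\tau$ and $p_1^m$ under $\pr_0^M$, this is the first inequality. The measure $p_1^m\,\pr_0^M$ is proportional to $\phi\,\pr_r^M$, where $\phi=p_1^m\prod_{i\in I}y_i^{-r}$. On the convex set where $0<y_i\le5$ and $p_1\ge N/2$,
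\[
\partial_{y_i}\log\phi=\frac m{p_1}-\frac r{y_i}\le\frac{2m}N-\frac r5\le0.
\]
So $\phi$ and $p_\tau$ are negatively correlated under $\pr_r^M$, which is the second inequality.

The sequences satisfying (a) form a compact set in the product topology, and elements of $\Lambda$ are continuous on it. We let $\pr_0,\dots,\pr_q$ be weak limits of the laws of $p$ along a common subsequence $M\to\infty$. Properties (a)--(d) hold for these limits.
\end{proof}

\subsection{Degrees up to $c_0N^2$}\label{sec:low}

Put $D=80e^{401}$ and $c_0=1/(4D)$. Note that $1\le n\le c_0N^2$ forces $N\ge100$. The following is the key estimate of the paper.

\begin{prop}\label{prop:key}
For $1\le n\le c_0N^2$ and all $\sigma\in S_n$,
\[
\big|(-1)^{|\sigma|}N^{2n}\Wg_N(\sigma)-\E_0p_\sigma\big|\le2e^{-N}\Big(\frac{2D}N\Big)^{|\sigma|}\E_0p_1^n.
\]
\end{prop}

\begin{proof}
\textbf{Step 1: Hooks.} Put $\varepsilon_{ab}=\mathcal W(s_{(a|b)})-\E_0s_{(a|b)}$ and $k=a+b+1$. By \eqref{eq:W} and Proposition \ref{prop:model}(c), $\varepsilon_{ab}=0$ for $k\le q$. For every $k$,
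\[
|\mathcal W(s_{(a|b)})|\le\frac{(eN)^k}{a!\,b!\,k}\le\frac{(2eN)^k}{k!}\le(2e)^ke^N.
\]
Also $s_{(a|b)}=\pm\psi_a\psi^*_{-b-1}1$. Lemma \ref{lem:fermion} with $P=2N$, $R=5$ and $\delta=1/20$ gives $|s_{(a|b)}(p)|\le20^ke^N$ almost surely. Hence $|\varepsilon_{ab}|\le2e^N20^k$. There are $k$ hooks of size $k$, and $k>q$ implies $k>N/100$. Therefore
\[
\theta:=e^{12N/D}\sum_{a,b}|\varepsilon_{ab}|\Big(\frac2D\Big)^{a+b+1}
\le e^{2N}\sum_{k>q}\Big(\frac{80}D\Big)^k\le e^{-2N}.
\]

\textbf{Step 2: Arbitrary symmetric functions.} By Lemma \ref{lem:giambelli},
\[
\mathcal W(f)-\E_0f=\sum_{m\ge1}\frac1{m!}\sum_{a_1,b_1,\dots,a_m,b_m}
\Big(\prod_{s=1}^m\varepsilon_{a_sb_s}\Big)\E_0[B_{a_1b_1}\cdots B_{a_mb_m}f].
\]
In this product every $\psi$ has a negative index and every $\psi^*$ has a nonnegative index. So up to sign we may move all the $\psi$'s to the left. Apply Lemma \ref{lem:fermion} with $P=2N$, $R=5$ and $\delta=1/D$. The factors $m!$ cancel, and we get
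\begin{equation}\label{eq:compare}
|\mathcal W(f)-\E_0f|\le\sum_{m\ge1}\theta^m\,\E_0\sup_{|\xi_j|\le2mD^j}|f(p+\xi)|.
\end{equation}
This holds for $f$ of any degree.

\textbf{Step 3: Power sums.} For $\xi$ as in \eqref{eq:compare}, Proposition \ref{prop:model}(a) gives
\[
|p_j+\xi_j|\le D^{j-1}(p_1+2mD)\le D^{j-1}p_1e^{4mD/N}.
\]
Multiply over the $n-|\sigma|$ cycles of $\sigma$ and use $4Dn\le N^2$. We obtain
\[
|p_\sigma(p+\xi)|\le e^{mN}D^{|\sigma|}p_1^{n-|\sigma|}\le e^{mN}(2D/N)^{|\sigma|}p_1^n.
\]
Inserting this in \eqref{eq:compare} and summing $e^{-mN}$ over $m\ge1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $n\le c_0N^2$]
Proposition \ref{prop:key} at the identity gives $N^{2n}\Wg_N(\id_n)\ge\frac12\E_0p_1^n$. Proposition \ref{prop:model}(a) gives $0\le p_\sigma\le(10/N)^{|\sigma|}p_1^n$. Applying Proposition \ref{prop:key} to $\sigma$, we get $|\Rel_{n,N}(\sigma)|\le4(2D)^{|\sigma|}$. The factor $4$ can be absorbed when $|\sigma|\ge1$, and the case $\sigma=\id$ is trivial.
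\end{proof}

\subsection{Degrees Above $c_0N^2$}\label{sec:high}

For integers $h_1>\dots>h_r\ge0$ and a symmetric polynomial $f$ in $r$ variables, define
\[
L_h(f)=\frac{\prod_ih_i!}{\Delta(h)}\,[x_1^{h_1}\cdots x_r^{h_r}]\ \Delta(x)f(x)e^{x_1+\dots+x_r}.
\]
With $l_j=\nu_j+r-j$ we have $L_h(s_\nu)=\det[h_i^{\downarrow l_j}]/\Delta(h)$. Suppose that $\sigma\in S_n$ moves $k$ points, and let $\bar\sigma\in S_k$ be its restriction to them. For $r=N$ and $h_i=\lambda_i+N-i$, the Frobenius character formula reads
\begin{equation}\label{eq:frob}
L_h(p_{\bar\sigma})=n^{\downarrow k}\,\hat\chi^\lambda(\sigma).
\end{equation}

\begin{lemma}\label{lem:char}
Let $C_1=e^{74}$. For every positive integer $S\ge r$,
\[
|L_h(f)|\le2\prod_{i:\,h_i>S}\Big(\frac{C_1h_i}S\Big)^{h_i}\sup_{|x_1|,\dots,|x_r|\le72S}|f(x)|.
\]
\end{lemma}

\begin{remark}\label{rem:char}
For diagrams with $O(\sqrt n)$ rows and columns, the lemma gives $|\hat\chi^\lambda(\sigma)|\le(O(1)/\sqrt n)^{|\sigma|}$. That bound is not new. It was conjectured by Moore and Russell and recently proved by Teyssier \cite{Tey} by another method, after partial results in \cite{Bia,RS,FS}. We also need that a few very long rows cost a factor independent of $\sigma$, so we give a full proof. The idea of comparing characters with random matrix moments through a change of sign appears in \cite[\S3]{FS}.
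\end{remark}

\begin{proof}
\textbf{Step 1: The case $h_1\le S$.} First let $f$ be homogeneous of degree $k$. For distinct $a_1,\dots,a_r\in(0,S)$, let $x\in(0,1)^r$ have density proportional to
\[
\Delta(x)\det\big[x_j^{a_i-1}(1-x_j)^{S-a_i-1}\big].
\]
This function has constant sign, because up to a positive factor the determinant is a generalized Vandermonde determinant in the variables $x_j/(1-x_j)$. Andr\'eief's identity and the beta integral give
\[
\E s_\nu(x)=\frac{\det[a_i^{\uparrow l_j}]}{\Delta(a)\,(S+r-1)_\nu}.
\]
Next take the Gaussian quadrature with $\alpha=S-1$ and $K=S$ nodes. Independently of $x$, choose $r$ of the nodes, $y_1,\dots,y_r$, with probability proportional to $\Delta(y)^2$ times the product of their weights. By \eqref{eq:nodes}, $0<y_i\le6S$. If $l_1\le S$, then $\nu_1+2r-2\le2S-1$. So the quadrature is exact, and \eqref{eq:laguerre} gives $\E s_\nu(y)=s_\nu(1^r)(S+r-1)_\nu$.

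Let $X$ and $Y$ be the diagonal matrices with entries $x$ and $y$, and let $U\in\mathrm U(r)$ be an independent Haar unitary. Let $F(a)$ be the expectation of $f$ at the eigenvalues of $XUYU^*$. These eigenvalues lie in $[0,6S]$. Write $f=\sum_\nu c_\nu s_\nu$. Since $\E_Us_\nu(XUYU^*)=s_\nu(x)s_\nu(y)/s_\nu(1^r)$,
\[
F(a)=\sum_{\nu}c_\nu\,\frac{\det[a_i^{\uparrow l_j}]}{\Delta(a)}\cdot\frac{\E s_\nu(y)}{s_\nu(1^r)(S+r-1)_\nu}.
\]
Thus $F$ is a polynomial of degree at most $k$. By continuity, $|F|\le\sup_{|x_i|\le6S}|f|$ on $[0,S]^r$.

Now evaluate at $a=-h$, using $(-h_i)^{\uparrow l}=(-1)^lh_i^{\downarrow l}$. If $l_1>S$, the first column of the determinant vanishes. If $l_1\le S$, the last fraction equals $1$. Hence $F(-h)=(-1)^kL_h(f)$. By Chebyshev's extremal inequality, a polynomial of degree at most $k$ that is bounded by $1$ on $[0,1]$ is bounded by $6^k$ at $-1$. Apply this to $s\mapsto F(sh)$. By homogeneity,
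\[
|L_h(f)|\le2^{-k}\sup_{|x_i|\le72S}|f|.
\]
The homogeneous parts of a general $f$ have no larger supremum on the polydisc than $f$ itself. Summing over $k$ finishes this case.

\textbf{Step 2: Long rows.} We use induction on $r$, the case $r=0$ being trivial. If $h_1>S$, write
\[
L_h(f)=\frac{h_1!}{\prod_{j>1}(h_1-h_j)}\,[x_1^{h_1}]\ e^{x_1}L_{(h_2,\dots,h_r)}\Big(f\prod_{j>1}(x_1-x_j)\Big).
\]
Apply Cauchy's estimate on $|x_1|=S$ and the induction hypothesis. Since $\prod_{j>1}(h_1-h_j)\ge(r-1)!$, the additional factor is at most
\[
h_1!\,S^{-h_1}e^S\,\frac{(73S)^{r-1}}{(r-1)!}\le\Big(\frac{h_1}S\Big)^{h_1}e^{74S}\le\Big(\frac{C_1h_1}S\Big)^{h_1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $n>c_0N^2$]
Let $A=N+n/N$ and $S=\lceil C_2A\rceil$, where $C_2\ge2$ satisfies $C_2^3\ge24e^3C_1^2$. If $h_i>S$, then $\lambda_i>S/2$ and $h_i\le2\lambda_i$. For $L>S/2$ we have $(eA/L)^3(2C_1L/S)^2\le1/3$. Sum over the number $j$ of rows with $h_i>S$ and over their lengths. Lemma \ref{lem:Q}(b) gives
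\[
\E_{\Q_n}\prod_{i:\,h_i>S}\Big(\frac{C_1h_i}S\Big)^{h_i}\le\sum_{j\ge0}\Big(\sum_{L\ge1}3^{-L}\Big)^j=2.
\]
The permutation $\bar\sigma$ has $k-|\sigma|$ cycles, so $|p_{\bar\sigma}|\le(72S)^kN^{k-|\sigma|}$ on the polydisc of Lemma \ref{lem:char}. By \eqref{eq:average} and \eqref{eq:frob},
\[
|\Rel_{n,N}(\sigma)|\le4\Big(\frac{72eSN}n\Big)^k.
\]
For $n>c_0N^2$ the ratio $SN/n$ is bounded by an absolute constant, and $k\le2|\sigma|$. This proves the first bound of the theorem. The second follows in both ranges from Lemma \ref{lem:Q}(a).
\end{proof}

\section{Unitary Group: Large $N$ Limits}

\subsection{Proof of Theorem \ref{thm:moeb}}

We take $c$ small, which forces $N$ to be large. We may assume $\sigma\ne\id$. Let $k\le2|\sigma|$ and $\bar\sigma\in S_k$ be as above, and put
\[
r=\lceil10n/N\rceil,\qquad \varepsilon=|\sigma|(n+N+|\sigma|^2)/N^2.
\]
Then $k,r\le q$ and $1/N\le\varepsilon\le|\sigma|\le cN$.

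Let $\tilde\E f=\E_0[fp_1^{n-k}]/\E_0[p_1^{n-k}]$. For every $\tau\in S_k$, parts (c) and (d) of Proposition \ref{prop:model} give
\[
N^{2k}|\Wg_N(\tau)|\le\tilde\E p_\tau\le N^{2k}|\Wg_{N-r}(\tau)|.
\]
In other words, the $n-k$ fixed points have no more effect than lowering the dimension by $r$. Both outer terms are covered by \eqref{eq:nissim}, so
\[
\tilde\E p_\tau=N^{k-|\tau|}|\Moeb(\tau)|\,e^{O(kr/N+k^3/N^2)}.
\]
Taking $\tau=\bar\sigma$ and $\tau=\id_k$, we find
\[
\frac{\E_0p_\sigma}{\E_0p_1^n}=\frac{\tilde\E p_{\bar\sigma}}{\tilde\E p_1^k}=N^{-|\sigma|}|\Moeb(\sigma)|e^{O(\varepsilon)}.
\]
By Proposition \ref{prop:key},
\[
(-1)^{|\sigma|}\Rel_{n,N}(\sigma)=\frac{|\Moeb(\sigma)|e^{O(\varepsilon)}+O\big(e^{-N}(2D)^{|\sigma|}\big)}{1+O(e^{-N})}.
\]
Since $|\Moeb(\sigma)|\ge1$ and $\varepsilon\le|\sigma|\le cN$, the two additive errors amount to a relative error $O(e^{-N/2})$. This is both small and $O(\varepsilon)$, which proves \eqref{eq:moeb}.

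For \eqref{eq:id}, let $2\le j\le n$. Taking the trace of $N$ plus the Jucys--Murphy element $\sum_{i<j}(i\ j)$ in the representation $\lambda\vdash j$, $\ell(\lambda)\le N$, gives
\[
N\chi^\lambda(\id)+(j-1)\chi^\lambda((1\,2))=\sum_{\nu\nearrow\lambda}\chi^\nu(\id)\frac{(N)_\lambda}{(N)_\nu}.
\]
Insert this in \eqref{eq:def}. We have $\sum_{\lambda:\,\nu\nearrow\lambda}\chi^\lambda(\id)=j\chi^\nu(\id)$, and the restriction $\ell(\lambda)\le N$ removes a term only when $\ell(\nu)=N$. Hence
\[
N\Wg_N(\id_j)\Big(1+\frac{j-1}{N^2}\Rel_{j,N}((1\,2))\Big)=(1-\varepsilon_j)\Wg_N(\id_{j-1}),
\]
where $0\le\varepsilon_j\le\Q_{j-1}(\ell(\nu)=N)\le e^{-N}$ by Lemma \ref{lem:Q}(c). By \eqref{eq:moeb}, $\Rel_{j,N}((1\,2))=-1+O((n+N)/N^2)$; here we decrease $c$ once more, so that $N$ is large enough for \eqref{eq:moeb} to cover a transposition. Now take logarithms, sum over $j$, and use $\Wg_N(\id_1)=1/N$. \qed

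\subsection{Proof of Theorem \ref{thm:limit}: Existence of the Limit}

The case $t=0$ follows from Theorem \ref{thm:moeb}. Let $0<t<\infty$. In the rest of this section implied constants may depend on $t$ and $\sigma$. Since $|\hat\chi^\lambda|\le1$, events of probability $O(e^{-N})$ can be discarded in \eqref{eq:average}. By Lemma \ref{lem:Q}(b) we may therefore assume $h_1<KN$, for a fixed large integer $K>t+2$.

Let $\mathcal K$ be the weakly compact set of probability densities $\rho$ on $[0,K]$ with $\rho\le1$. Let $\mathcal K_t$ be the subset of densities with mean $t+\frac12$. The energy
\[
I(\rho)=-\iint\log|x-y|\,\rho(x)\rho(y)\,dx\,dy+3\int(x\log x-x)\rho(x)\,dx
\]
is weakly continuous on $\mathcal K$, because the densities are bounded. It is strictly convex, because logarithmic energy is positive on nonzero signed densities of total mass zero. So it has a unique minimizer $\rho_t$ on $\mathcal K_t$.

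Let $\rho_\lambda\in\mathcal K$ be the indicator function of $\bigcup_i[h_i/N,(h_i+1)/N]$. Its mean is $n/N^2+\frac12$. By \eqref{eq:h}, $w(\lambda)$ is proportional to $\Delta(h)^2/\prod_ih_i!^3$, and $\sum_ih_i$ is fixed. Stirling's formula gives, uniformly in $\lambda$,
\[
\log w(\lambda)=-N^2I(\rho_\lambda)+c_{n,N}+O(N\log N),
\]
with $c_{n,N}$ independent of $\lambda$.

There are diagrams $\lambda\vdash n$ with $\rho_\lambda\to\rho_t$. To see this, let $h_i$ be the integer part of $N$ times the smallest $\frac{N-i}N$-quantile of $\rho_t$ in $[0,K]$. These integers are distinct since $\rho_t\le1$. Then correct the size by adding or removing $o(N^2)$ boxes inside the $N\times(K-1)N$ rectangle. Each box moves $\rho_\lambda$ by $N^{-2}$ in Wasserstein distance. As there are only $e^{O(N)}$ partitions of $n$, it follows that the diagrams with $\rho_\lambda$ outside a fixed neighborhood of $\rho_t$ in $\mathcal K$ have total probability exponentially small in $N^2$.

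For $\rho\in\mathcal K$ put
\[
g_\rho(x)=\frac1x\exp\int\frac{\rho(y)\,dy}{x-y},
\]
and write its inverse function near infinity as $x=1/g+\sum_{j\ge0}\kappa_{j+1}(\rho)g^j$. The $\kappa_j(\rho)$ are polynomials in the moments of $\rho$, and they determine $\rho$. On $\mathcal K_t$ we have $\kappa_1=1$ and $\kappa_2=t$. By Kerov's formula \cite{Ker},
\[
g_{\rho_\lambda}(x)=\frac1x\prod_{i=1}^N\frac{Nx-h_i}{Nx-h_i-1}
\]
is the Cauchy transform of $X/N$, with $X$ as in the proof of Lemma \ref{lem:Q}. So for $j\ge2$, $N^j\kappa_j(\rho_\lambda)$ is the $j$th free cumulant of the transition measure of $\lambda$. Biane's theorem \cite{Bia} states that, uniformly over diagrams with $O(\sqrt n)$ rows and columns,
\[
\hat\chi^\lambda(\sigma)=\prod_{i=1}^ln^{-j_i}N^{j_i+1}\kappa_{j_i+1}(\rho_\lambda)+O(n^{-1-|\sigma|/2}).
\]
Together with \eqref{eq:average}, this proves the convergence, with
\begin{equation}\label{eq:variational}
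m_j(t)=t^{-j}\kappa_{j+1}(\rho_t).
\end{equation}

\subsection{Proof of Theorem \ref{thm:limit}: The Phase Transition}

Let $0<\eta\le1/6$, $t=\eta-3\eta^2$ and $u=\eta(1-2\eta)^2$. We construct the density that corresponds to \eqref{eq:mj}, and then decide when it is the minimizer.

\textbf{Step 1: The candidate.} Put $x_\pm=(\sqrt{1-2\eta}\pm\sqrt\eta)^2$, so that $\eta\le x_-<x_+<2$. Let
\[
Q(x)=x^2-x-t,\qquad V(x)=(x-x_-)(x-x_+)=x^2-2(1-\eta)x+(1-3\eta)^2.
\]
Expanding both sides shows that $Q^2-4ux=(x-\eta)^2V$. Let $W(x)=(x-\eta)V(x)^{1/2}$, with the branch that is analytic off $[x_-,x_+]$ and satisfies $W\sim x^2$ at infinity. Then $g=(Q-W)/(2u)$ and $\tilde g=(Q+W)/(2u)$ are the roots of
\begin{equation}\label{eq:curve}
ug^2-Q(x)g+x=0,
\end{equation}
and $g=x^{-1}+x^{-2}+(1+t)x^{-3}+\cdots$ at infinity.

By Cauchy's formula, $g$ is the Cauchy transform of the probability density $(x-\eta)\sqrt{-V(x)}/(2\pi u)$ on $[x_-,x_+]$. As this interval lies in $(0,\infty)$, the function $xg(x)$ maps the upper half plane into the lower one. Stieltjes inversion applied to $\log(xg(x))$ now shows that $g=g_\rho$ for a density $\rho$ with $0\le\rho\le1$. This density equals $1$ on $(0,x_-)$, where $xg<0$. It is continuous with values in $(0,1)$ on $(x_-,x_+)$, and it vanishes outside $[0,x_+]$. The expansion at infinity shows that $\rho\in\mathcal K_t$.

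Solving \eqref{eq:curve} for $x$, and using
\[
(1+g)^2+4g^2(t+ug)=(1+(1-2\eta)g)^2(1+4\eta g),
\]
we find
\[
x=\frac{1+g+(1+(1-2\eta)g)\sqrt{1+4\eta g}}{2g}.
\]
Hence $\kappa_{j+1}(\rho)=(-1)^{j-1}\eta^j\big((1-2\eta)\Cat(j-1)-\eta\,\Cat(j)\big)$ for $j\ge1$. In view of \eqref{eq:variational}, formula \eqref{eq:mj} holds for all $j$ if and only if $\rho=\rho_t$.

\textbf{Step 2: The effective potential.} Define
\[
\Phi(x)=-2\int\log|x-y|\,\rho(y)\,dy+3(x\log x-x)-x\log u.
\]
For $\rho'\in\mathcal K_t$, the derivative of $I$ at $\rho$ in the direction $\rho'-\rho$ is $\int\Phi\,(\rho'-\rho)$. Since $ug\tilde g=x$,
\[
\Phi'(x)=\log\frac{x}{u|g|^2}=\log\Big|\frac{Q+W}{Q-W}\Big|,\qquad x>0.
\]
So $\Phi$ is constant on $[x_-,x_+]$, and elsewhere $\Phi'$ has the sign of $QW$. There $Q=ug+x/g$ has the sign of $g$, which is negative on $(0,x_-)$ and positive on $(x_+,\infty)$. Thus $\Phi$ decreases on $(0,\eta)$ and increases on $(\eta,x_-)$ and on $(x_+,\infty)$.

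Suppose $\Phi(0)\le\Phi(x_-)$. Then $(\Phi-\Phi(x_-))(\rho'-\rho)\ge0$ pointwise for every $\rho'\in\mathcal K_t$, and convexity gives $\rho=\rho_t$. Suppose instead $\Phi(0)>\Phi(x_-)$. Remove a small amount of mass near $0$, and restore the mass and the mean by a small bounded perturbation supported in a compact subinterval of $(x_-,x_+)$. This lowers $I$ to first order, so $\rho\ne\rho_t$.

\textbf{Step 3: The threshold.} Differentiating $\Phi'$ and using $W^2=Q^2-4ux$, we get $x\Phi''=(2xQ'-Q)/W$ on $(0,x_-)$. Moreover
\[
2xQ'-Q=(x-\eta)(3x+3\eta-1)=(x-\eta)\big(\tfrac32V'+2\big),
\]
and $W=-(x-\eta)\sqrt V$ on this interval. Integration by parts gives
\begin{align*}
\Phi(0)-\Phi(x_-)&=\int_0^{x_-}x\Phi''(x)\,dx=-\int_0^{x_-}\frac{\frac32V'+2}{\sqrt V}\,dx\\
&=3\sqrt{V(0)}-2\log\frac{\sqrt{x_+}+\sqrt{x_-}}{\sqrt{x_+}-\sqrt{x_-}}
=3-9\eta+\log\frac\eta{1-2\eta}.
\end{align*}
This is the left side of \eqref{eq:tc}. Its derivative $(1-3\eta)(1-6\eta)/(\eta(1-2\eta))$ is positive on $(0,1/6)$, and it increases from $-\infty$ to $\frac32-\log4>0$. So $\eta_c$ is well defined, and $\rho=\rho_t$ exactly when $t\le t_c$.

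\subsection{Proof of Theorem \ref{thm:limit}: The Case $t=\infty$}

By Lemma \ref{lem:Q}(b) we may assume $\lambda_1=O(n/N)$. Let $\bar h\sim n/N$ be the mean of the $h_i$, which does not depend on $\lambda$. The weight $w(\lambda)$ is proportional to $s_\lambda(1^N)^2/\prod_ih_i!^3$. Here $s_\lambda(1^N)\ge1$, and
\[
\sum_{\lambda\vdash n}s_\lambda(1^N)^2=\binom{N^2+n-1}{n}=e^{o(n)}.
\]
Compare with the diagram whose $N$ rows differ in length by at most one. Stirling's formula gives
\[
\Q_n(\lambda)\le s_\lambda(1^N)^2\exp\Big(-3\sum_ih_i\log(h_i/\bar h)+o(n)\Big).
\]
By Pinsker's inequality, for each $\delta>0$ the event $\sum_i|h_i-\bar h|>\delta n$ eventually has probability at most $e^{-\delta^2n}$. So we may also assume that $\sum_i\lambda_i^j\sim N(n/N)^j$ for each cycle length $j$ of $\sigma$.

Let $k=j_1+\dots+j_l$. By \cite[Theorem 2]{FS}, $n^{\downarrow k}\hat\chi^\lambda(\sigma)$ is a sum over the factorizations $\bar\sigma=\sigma_1\sigma_2$ in $S_k$. The term with $\sigma_1=\id$ is $\prod_{s=1}^l\sum_i\lambda_i^{j_s}\sim n^kN^{-|\sigma|}$. A term in which $\sigma_1$ and $\sigma_2$ have $c_1$ and $c_2$ cycles is at most $\lambda_1^{c_1}N^{c_2}$ in modulus. For $\sigma_1\ne\id$ we have $c_1\le k-1$ and $c_1+c_2\le k+l$, so such a term is smaller than the first by a factor $O(N^2/n)$. Hence $\Rel_{n,N}(\sigma)\to1$. This completes the proof of Theorem \ref{thm:limit}. \qed

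\section{Orthogonal and Symplectic Groups: Proof of Theorem \ref{thm:orth}}\label{sec:orth}

\subsection{Two Multipliers on $\mathrm U(d)$}

A homogeneous polynomial $F$ of degree $k$ in the entries of a $d\times d$ matrix decomposes as $F=\sum_\nu F_\nu$. Here $\nu\vdash k$, $\ell(\nu)\le d$, and $F_\nu$ lies in the span of the matrix coefficients of the irreducible representation $\nu$ of $\mathrm U(d)$. Put $\|F\|=\sup_{\mathrm U(d)}|F|$ and
\[
T_1F=\sum_\nu\frac{d^k}{(d)_\nu}F_\nu,\qquad T_2F=\sum_\nu\frac{(4d)_\nu}{(d)_\nu}F_\nu.
\]

\begin{lemma}\label{lem:mult}
For all $d,k\ge1$ and $i=1,2$ we have $\|T_iF\|\le C^k\|F\|$.
\end{lemma}

\begin{proof}
The $T_i$ commute with translations, so it is enough to bound $T_iF(1)$. Averaging over conjugations, we may assume that $F=\sum_{\ell(\nu)\le d}c_\nu s_\nu$ is a class function. Let $f\in\Lambda$ be given by the same sum. In power sum coordinates,
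\[
T_1F(1)=f(d,0,0,\dots),\qquad T_2F(1)=f(4d,4d,\dots).
\]

Suppose $k>d^2$. We have $|c_\nu|\le\|F\|$ by orthonormality, and $d^k/H_\nu\le e^ks_\nu(1^{4d})$. Since
\[
\sum_{\nu\vdash k}s_\nu(1^{4d})\le\sum_{\nu\vdash k}s_\nu(1^{4d})^2=\binom{16d^2+k-1}{k}\le2^{17k},
\]
the claim follows.

Now suppose $k\le d^2$, and put $\|f\|_*=\sup_{|p_j|\le d}|f(p)|$. By homogeneity, $|f(p)|\le R^k\|f\|_*$ whenever $|p_j|\le dR^j$ for all $j$. So it suffices to prove $\|f\|_*\le C^k\|F\|$. Let $f_0$ be the polynomial in $p_1,\dots,p_d$ that agrees with $f$ in $d$ variables.

We first show that $\|f_0\|_*\le8^k\|F\|$. Let $|p_j|\le d\,8^{-j}$ for $j\le d$, and let $x_1,\dots,x_d$ be the complex numbers with these power sums. Then $\prod_i(1-x_iz)$ is the Taylor polynomial of degree $d$ of $e^{-\phi(z)}$, where $\phi(z)=\sum_{j\le d}p_jz^j/j$. For $|z|\le4$ we have $|\phi(z)|\le d\log2$. So for $|z|\le1$ the Taylor remainder is at most $2^d\sum_{j>d}4^{-j}<2^{-d}\le|e^{-\phi(z)}|$. Hence all $|x_i|<1$, and the maximum principle gives $|f_0(p)|\le\|F\|$. The claim follows by homogeneity.

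Next, $f$ is the projection of $f_0$ onto the span of the $s_\nu$ with $\ell(\nu)\le d$. The involution $p_j\mapsto(-1)^{j-1}p_j$ preserves $\|\cdot\|_*$ and conjugates this projection to the projection onto $\nu_1\le d$. The latter equals
\[
\prod_{a\ge d}(1-\psi_a\psi_a^*)=\sum_{m\ge0}(-1)^m\sum_{d\le a_1<\dots<a_m}\psi_{a_1}\cdots\psi_{a_m}\psi^*_{a_m}\cdots\psi^*_{a_1}.
\]
In degree $k$ only terms with $\sum_sa_s\le k$ contribute. There are at most $2^k$ of them, and each has $m\le k/d\le d$. Apply Lemma \ref{lem:fermion} with $P=d$, $R=1$ and $\delta=1/4$. Since $m!\le\prod_s2^{a_s}$ and $d+2m4^j\le d\,12^j$, each term has norm at most $e^{3k/2}12^k$ for $\|\cdot\|_*$. Thus $\|f\|_*\le(24e^{3/2})^k\|f_0\|_*$.
\end{proof}

\subsection{Zonal Polynomials}

We treat both groups together, with the following notation.
\[
\begin{array}{c|c|c|c|c|c}
G&d&\epsilon&\tilde\lambda&[z]_\lambda&g^\dagger\\ \hline
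\mathrm O(N)&N&1&2\lambda&\prod_{(i,j)\in\lambda}(z+2j-i-1)&g^{T}\\
\mathrm{Sp}(N)&2N&-1&\lambda\cup\lambda&\prod_{(i,j)\in\lambda}(z+j-2i+1)&Jg^TJ^T
\end{array}
\]
Here $J$ is the matrix of the standard symplectic form. In both cases
\begin{equation}\label{eq:double}
(z)_{\tilde\lambda}=[z]_\lambda[z+\epsilon]_\lambda.
\end{equation}
Let $Z_\lambda$ be the real, respectively quaternionic, zonal polynomial, normalized by $Z_\lambda(1^N)=[d]_\lambda$. Let the pairing $\pi$ have coset type $\mu\vdash n$, put $|\pi|=n-\ell(\mu)$, and expand $p_\mu=\sum_{\lambda\vdash n}c_\lambda Z_\lambda$. The Weingarten function of $G$ is again defined in every degree as a pseudo-inverse. By \cite{CM09} and \cite[\S\S2.2--2.3]{Mat},
\begin{equation}\label{eq:zonal}
|\Wg_N^G(\pi)|=\Big(\frac dN\Big)^{\ell(\mu)}\Big|\sum_{\ell(\lambda)\le N}\frac{c_\lambda}{[d]_\lambda}\Big|.
\end{equation}

We evaluate symmetric functions on complex $d\times d$ matrices $X=X^\dagger$ by setting $p_j(X)=\frac Nd\operatorname{Tr}X^j$. Then $Z_\lambda(X)=0$ for $\ell(\lambda)>N$. For $\ell(\lambda)\le N$ we use two standard facts; see \cite[Chapter VII]{Mac} and \cite[Chapters VII and XI]{FK}.

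\noindent\textbf{Fact 1.} For fixed $X=X^\dagger$, the polynomial $g\mapsto Z_\lambda(gXg^\dagger)$ is a matrix coefficient of the irreducible representation $\tilde\lambda$ of $\mathrm{GL}_d$.

\noindent\textbf{Fact 2.} Suppose that $a$ and $b-a$ both exceed $d-d/N$. Then there is a random matrix $B=B^\dagger$ with $0\le B\le1$, having a real, respectively quaternionic, matrix beta distribution, such that for all $g$ and $\lambda$,
\[
\E Z_\lambda(gBg^\dagger)=\frac{[a]_\lambda}{[b]_\lambda}Z_\lambda(gg^\dagger).
\]

\subsection{Proof of Theorem \ref{thm:orth}}

Let $B_1$ and $B_2$ be independent beta matrices with parameters $(a,b)=(d+\epsilon,4d)$ and $(d+\epsilon,4d+\epsilon)$. Put $B=B_1^{1/2}B_2B_1^{1/2}$. By Fact 2 and \eqref{eq:double},
\[
\E Z_\lambda(B)=\frac{[d]_\lambda[d+\epsilon]_\lambda^2}{(4d)_{\tilde\lambda}}.
\]
The polynomial $F(g)=\E p_\mu(gBg^\dagger)$ is homogeneous of degree $2n$. For unitary $g$ the matrix $gBg^\dagger$ is a contraction, so $\|F\|\le N^{\ell(\mu)}$. By Fact 1 and \eqref{eq:double},
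\[
T_1T_2F(1)=\sum_{\ell(\lambda)\le N}c_\lambda\,\frac{d^{2n}(4d)_{\tilde\lambda}}{(d)_{\tilde\lambda}^2}\,\E Z_\lambda(B)
=d^{2n}\sum_{\ell(\lambda)\le N}\frac{c_\lambda}{[d]_\lambda}.
\]
Lemma \ref{lem:mult} and \eqref{eq:zonal} now give
\[
|\Wg_N^G(\pi)|\le C^{4n}d^{\,\ell(\mu)-2n}\le C^{4n}N^{-n-|\pi|}.
\]
This proves the theorem. \qed

\end{document}
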